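# An Energy Game of Optimal Size for the Weak Spectrum, and the Complexity of Every Coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisping and Jansen characterize the spectrum of weak behavioral equivalences by one eight-dimensional energy game, which has at least $3^n$ positions on a system with $n$ processes. We prove their correctness theorem for a game with $O(n^2 2^n)$ positions, and show that every declining energy game satisfying the theorem needs $2^{n-6}$ positions in the worst case. Every budget can be checked in time $O^*(2^n)$, and also in polynomial space. We then classify all coordinates $e$ of the spectrum. The preorder and the equivalence at $e$ are decidable in polynomial time if $e_1<\infty$ or $e_3=e_6=\infty$. In all other cases they are PSPACE-complete, and the base 2 is optimal under the Strong Exponential Time Hypothesis.

## 1 Introduction: What the Spectrum Costs

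Van Glabbeek's spectrum with silent steps [7] orders behavioral equivalences by the observations they admit. Bisping and Jansen [4] turn a large part of it into a space of coordinates. Each modal formula has a price in eight dimensions, and each coordinate $e$ defines a preorder through the formulas of price at most $e$. Their main theorem says that such a formula distinguishes two processes exactly if the attacker wins a single energy game with budget $e$.

This game is expensive. With $n$ processes and $m$ transitions, it has $O(m3^n)$ positions and out-degree $O(m2^n)$. For bounded energies, the bounds stated in [4] evaluate to time $O^*(18^n)$ and space $O^*(3^n)$, where $O^*$ hides factors polynomial in the input size.

We determine how much of this cost is inherent: how small a game for the theorem can be, whether exponential space is needed, and which coordinates are tractable.

**Contributions.** After recalling the setting in Section 2, we obtain the following results for finite systems.

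- Section 3 defines a game with $O(n^22^n)$ positions and out-degree $O(n+m)$.
- Section 4 proves that it has *exactly the winning budgets* of [4], and that its *size is optimal* up to a polynomial factor among all declining energy games. This lower bound is unconditional.
- Section 5 decides any budget, even one given in binary, in *time $O^*(2^n)$* or in *polynomial space*. It also shows that the number of minimal budgets is $2^n$ in the worst case, up to a polynomial factor.
- Section 6 proves a *dichotomy for all coordinates*, with a matching conditional time bound at every hard one.

One gap remains. For listing all minimal budgets without any bound on their entries, we obtain time $O^*(3^n)$ against a lower bound of $2^{n-7}$.

## 2 Formulas, Prices and Energies

The definitions in this section are those of [4].

### 2.1 Transition Systems and Their Logic

We fix a finite transition system $(\mathcal P,\Sigma,\to)$ with silent action $\tau\in\Sigma$. The letter $a$ ranges over visible actions and $\alpha$ over all actions. A process is *stable* if it has no $\tau$-step.

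We write $\twoheadrightarrow$ for the reflexive transitive closure of $\xrightarrow{\tau}$, and $p\xrightarrow{(\alpha)}p'$ if $p\xrightarrow{\alpha}p'$ or if $\alpha=\tau$ and $p=p'$. The images of a set $Q$ under $\twoheadrightarrow$, $\xrightarrow{a}$ and $\xrightarrow{(\alpha)}$ are $\operatorname{cl}Q$, $\operatorname{post}_aQ$ and $\operatorname{post}_{(\alpha)}Q$. A set is *closed* if $Q=\operatorname{cl}Q$.

**Definition 2.1 (Formulas).** Formulas $\varphi$ and conjuncts $\psi$ are given by the following grammar, where $\Psi$ is a finite set of conjuncts and $\mathsf T=\bigwedge\varnothing$:

$$
\begin{aligned}
\varphi&::=\langle\varepsilon\rangle\chi\ \mid\ \textstyle\bigwedge\Psi\\
\chi&::=\langle a\rangle\varphi\ \mid\ \textstyle\bigwedge\Psi\ \mid\ \bigwedge(\{\neg\langle\tau\rangle\mathsf T\}\cup\Psi)\ \mid\ \bigwedge(\{(\alpha)\varphi\}\cup\Psi)\\
\psi&::=\langle\varepsilon\rangle\chi\ \mid\ \neg\langle\varepsilon\rangle\chi
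\end{aligned}
$$

The operators $\langle\varepsilon\rangle$, $\langle a\rangle$ and $(\alpha)$ are the diamonds of $\twoheadrightarrow$, $\xrightarrow{a}$ and $\xrightarrow{(\alpha)}$, and $\neg\langle\tau\rangle\mathsf T$ expresses stability. The four conjunctions are called, in order, *immediate*, *standard*, *stable* and *branching*. A formula or conjunct *distinguishes* $p$ from $Q$ if it is true at $p$ and false on all of $Q$.

Infinite conjunctions, which [4] permits, add nothing on finite systems: the proof of Theorem 4.1 accepts them and returns finite formulas.

### 2.2 Coordinates of the Spectrum

*Energies* are vectors in $(\mathbb N\cup\{\infty\})^8$, ordered componentwise, with $\infty-1=\infty$. The $i$-th unit vector is $\mathbf 1_i$. The dimensions measure:

1. modal depth,
2. nesting of branching conjunctions,
3. nesting of unstable conjunctions,
4. nesting of stable conjunctions,
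5. nesting of immediate conjunctions,
6. modal depth of positive conjuncts,
7. modal depth of negative conjuncts,
8. nesting of negations.

**Definition 2.2 (Prices).** Put $\operatorname{expr}(\mathsf T)=\operatorname{expr}^\varepsilon(\mathsf T)=\operatorname{expr}^\wedge(\neg\langle\tau\rangle\mathsf T)=\mathbf 0$. For nonempty $\Psi$ and $\Theta$, put

$$
\begin{aligned}
\operatorname{expr}(\langle\varepsilon\rangle\chi)&=\operatorname{expr}^\varepsilon(\chi), &
\operatorname{expr}(\textstyle\bigwedge\Psi)&=\mathbf 1_5+\operatorname{expr}^\varepsilon(\textstyle\bigwedge\Psi),\\
\operatorname{expr}^\varepsilon(\langle a\rangle\varphi)&=\mathbf 1_1+\operatorname{expr}(\varphi), &
\operatorname{expr}^\varepsilon(\textstyle\bigwedge\Theta)&=c+\sup_{\theta\in\Theta}\operatorname{expr}^\wedge(\theta).
\end{aligned}
$$

Here $c$ is $\mathbf 1_3$, $\mathbf 1_4$ or $\mathbf 1_2+\mathbf 1_3$ for standard, stable or branching conjunctions, respectively. For the members of conjunctions, with $f=\operatorname{expr}(\varphi)$, put

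$$
\begin{aligned}
\operatorname{expr}^\wedge(\varphi)&=\sup\{f,\ f_1\mathbf 1_6\},\\
\operatorname{expr}^\wedge(\neg\varphi)&=\sup\{\mathbf 1_8+f,\ f_1\mathbf 1_7\},\\
\operatorname{expr}^\wedge((\alpha)\varphi)&=\sup\{\mathbf 1_1+f,\ (1+f_1)\mathbf 1_6\}.
\end{aligned}
$$

An energy $e$ *separates* $p$ from $Q$ if some formula of price at most $e$ distinguishes $p$ from $Q$. We write $p\preceq_e q$ if $e$ does not separate $p$ from $\{q\}$, and $p\sim_e q$ if both $p\preceq_e q$ and $q\preceq_e p$. The *front* of $(p,q)$ is the set of minimal energies that separate $p$ from $\{q\}$.

Let $\mu(e)$ be $e$ with $e_1$ replaced by $\min(e_1,e_6)$. Let $\nu(e)$ be $e-\mathbf 1_8$ with $e_1$ replaced by $\min(e_1,e_7)$. Vectors with a negative entry are undefined, and an atomic statement about an undefined energy is false. Definition 2.2 immediately gives

$$
\begin{aligned}
\operatorname{expr}^\wedge(\varphi)\le e&\iff\operatorname{expr}(\varphi)\le\mu(e),\\
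\operatorname{expr}^\wedge(\neg\varphi)\le e&\iff\operatorname{expr}(\varphi)\le\nu(e),\\
\operatorname{expr}^\wedge((\alpha)\varphi)\le e&\iff\operatorname{expr}(\varphi)\le\mu(e)-\mathbf 1_1.
\end{aligned}\tag{1}
$$

### 2.3 Declining Energy Games

An *update* treats each component in one of three ways: it keeps it, decrements it, or replaces it by the minimum over a set of components that includes it. Updates are monotone and never increase the energy. A *declining energy game* is a finite graph of attacker and defender positions whose moves carry updates.

A *strategy tree* from $g$ is a finite tree of positions with root $g$. An attacker node has one of its successors as its only child, and a defender node has all its successors as children. An energy *pays for* the tree if the successive updates along every branch are defined. The set $\mathrm{Win}(g)$ of *winning budgets* consists of the energies that pay for some tree from $g$. This unfolds the inductive definition in [4].

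**Lemma 2.3 (Cutting).** Let $e\in\mathrm{Win}(g)$ in a game with $N$ positions. Then $e$ pays for a tree in which no branch repeats a position. Moreover, the componentwise minimum $\min(e,N-1)$ lies in $\mathrm{Win}(g)$.

*Proof.* If a position repeats on a branch, replace the subtree at the upper occurrence by the one at the lower occurrence. The upper energy is at least the lower one, so $e$ pays for the smaller tree. Repeat until every branch is free of repetitions, and hence has at most $N-1$ moves.

Let $e^{(j)}$ be the energy after $j$ moves of a branch. If we start with $\min(e,N-1)$ instead of $e$, then by induction the energy after $j$ moves is defined and at least $\min(e^{(j)},N-1-j)$. ∎

## 3 A Game That Peels Off One Process at a Time

The factor $3^n$ in [4] comes from branching conjunctions. There the attacker splits a set $Q$ in a single move, into processes to be refuted by ordinary conjuncts and processes to be refuted by $(\alpha)\varphi$. We let her remove the processes of the first kind one by one. The defender may challenge each removal immediately, so the game need not remember the removed processes.

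**Definition 3.1 (Peeling game).** For $p,q\in\mathcal P$ and $Q\subseteq\mathcal P$, the attacker positions are $[p,Q]$, $[p,Q]^\varepsilon$, $[p,Q]^\beta$, $[p,Q]^\eta$ and the *pairs* $[p,q]^\wedge$. The defender positions are $(p,Q)$, $(p,Q)^s$ and, for $q\in Q$, $(p,Q,q)^\beta$. The moves are as follows.

| move | from | to | update | condition |
|---|---|---|---|---|
| delay | $[p,Q]$ | $[p,\operatorname{cl}Q]^\varepsilon$ | $\mathbf 0$ | |
| procrastination | $[p,Q]^\varepsilon$ | $[p',Q]^\varepsilon$ | $\mathbf 0$ | $p\xrightarrow{\tau}p'\ne p$ |
| observation | $[p,Q]^\varepsilon$ | $[p',\operatorname{post}_aQ]$ | $-\mathbf 1_1$ | $p\xrightarrow{a}p'$ |
| finishing | $[p,\varnothing]$ | $(p,\varnothing)$ | $\mathbf 0$ | |
| immediate conj. | $[p,Q]$ | $(p,Q)$ | $-\mathbf 1_5$ | $Q\neq\varnothing$ |
| late conj. | $[p,Q]^\varepsilon$ | $(p,Q)$ | $\mathbf 0$ | |
| answer | $(p,Q)$ | $[p,q]^\wedge$ | $-\mathbf 1_3$ | $q\in Q$ |
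| positive conjunct | $[p,q]^\wedge$ | $[p,\operatorname{cl}\{q\}]^\varepsilon$ | $\mu$ | |
| negative conjunct | $[p,q]^\wedge$ | $[q,\operatorname{cl}\{p\}]^\varepsilon$ | $\nu$ | $p\ne q$ |
| stable conj. | $[p,Q]^\varepsilon$ | $(p,\{q\in Q\mid q\text{ stable}\})^s$ | $\mathbf 0$ | $p$ stable |
| stable answer | $(p,Q)^s$ | $[p,q]^\wedge$ | $-\mathbf 1_4$ | $q\in Q$ |
| stable finishing | $(p,\varnothing)^s$ | $(p,\varnothing)$ | $-\mathbf 1_4$ | |
| accounting | $[p,Q]^\eta$ | $[p,Q]$ | $-\mathbf 1_1$ | |
| **open** | $[p,Q]^\varepsilon$ | $[p,Q]^\beta$ | $-\mathbf 1_2-\mathbf 1_3$ | |
| **peel** | $[p,Q]^\beta$ | $(p,Q,q)^\beta$ | $\mathbf 0$ | $q\in Q$ |
| **challenge** | $(p,Q,q)^\beta$ | $[p,q]^\wedge$ | $\mathbf 0$ | |
| **concede** | $(p,Q,q)^\beta$ | $[p,Q\setminus\{q\}]^\beta$ | $\mathbf 0$ | |
| **close** | $[p,Q]^\beta$ | $[p',\operatorname{post}_{(\alpha)}Q]^\eta$ | $\mu$ | $p\xrightarrow{(\alpha)}p'$ |

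The five bold moves are new, and the others are taken from [4]. The game has $N=O(n^22^n)$ positions, $O((n^2+m)2^n)$ moves and out-degree $O(n+m)$.

**Example 3.2.** Take $p=a+\tau.b+b$ and $q=a+\tau.b$ from [4]. After a delay, the attacker opens a branching conjunction against $\{q,b\}$ and peels off $b$. She meets a challenge by observing $a$. If the defender concedes, she closes with the $b$-step of $p$, which $q$ cannot take immediately. The budget $(1,1,1,0,0,1,0,0)$ pays for this strategy.

## 4 Correctness and Optimal Size

**Theorem 4.1 (Correctness).** In the peeling game, for all $e$, $p$ and $Q$, we have $e\in\mathrm{Win}([p,Q])$ if and only if $e$ separates $p$ from $Q$.

**Theorem 4.2 (Optimality).** For every $n\ge8$ there is a system with $n$ processes and $O(n)$ actions, containing processes $p$ and $q$ with the following properties.

1. The front of $(p,q)$ has at least $2^{n-7}$ elements.
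2. Let a declining energy game have a position whose winning budgets are exactly the energies separating $p$ from $\{q\}$. Then the game has at least $2^{n-6}$ positions.

### 4.1 Winning budgets are prices

*Proof of Theorem 4.1.* We follow the two inductions of [4] and prove three statements together.

- **(i)** The theorem itself.
- **(ii)** For closed $Q$, $e\in\mathrm{Win}([p,Q]^\varepsilon)$ iff some $\langle\varepsilon\rangle\chi$ of price at most $e$ distinguishes $p$ from $Q$.
- **(iii)** $e\in\mathrm{Win}([p,q]^\wedge)$ iff some conjunct $\psi$ with $\operatorname{expr}^\wedge(\psi)\le e$ distinguishes $p$ from $\{q\}$.

*From formulas to trees,* we use structural induction.

For (i), the attacker finishes if $Q=\varnothing$. A formula $\langle\varepsilon\rangle\chi$ that is false on $Q$ is false on $\operatorname{cl}Q$, so she delays and uses (ii). Given $\bigwedge\Psi$ and $Q\neq\varnothing$, she plays the immediate conjunction. Each $q\in Q$ falsifies a conjunct whose price is at most $e-\mathbf 1_5-\mathbf 1_3$, so (iii) applies.

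Statement (iii) follows from (ii) and (1). Note that if $\neg\langle\varepsilon\rangle\chi$ distinguishes $p$ from $\{q\}$, then $p\neq q$ and $\langle\varepsilon\rangle\chi$ distinguishes $q$ from $\operatorname{cl}\{p\}$.

For (ii), $\chi$ is false on $Q$, and the attacker procrastinates to a process $p_1$ satisfying $\chi$.

- If $\chi=\langle a\rangle\varphi$, she observes a step from $p_1$ to a process satisfying $\varphi$. As $\varphi$ is false on $\operatorname{post}_aQ$, (i) applies.
- If $\chi$ is a standard conjunction, she plays the late conjunction and wins every answer by (iii).
- If $\chi$ is a stable conjunction, she plays the stable conjunction. Every stable $q\in Q$ falsifies an ordinary conjunct, so (iii) applies. If there is no such $q$, stable finishing is affordable because $e_4\geq1$.
- If $\chi=\bigwedge(\{(\alpha)\varphi\}\cup\Psi)$, she opens and peels off every process that falsifies a member of $\Psi$, winning each challenge by (iii). The remaining processes falsify $(\alpha)\varphi$. She closes with a step from $p_1$ to a process satisfying $\varphi$, and wins after accounting by (1) and (i).

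*From trees to formulas,* we use induction on the tree, with one more statement.

- **(iv)** If $e\in\mathrm{Win}([p,Q]^\beta)$, then $p$ is distinguished from $Q$ by a branching conjunction whose members all have $\operatorname{expr}^\wedge\le e$.

For (iv), if the attacker closes, take $\bigwedge\{(\alpha)\varphi\}$ with $\varphi$ from (i), and use (1). If she peels off $q$, add the conjunct for $q$ from (iii) to the conjunction for $Q\setminus\{q\}$.

For (ii), procrastination keeps the formula. Every other move supplies some $\chi$ within the budget that distinguishes $p$ from $Q$. An observation gives $\langle a\rangle\varphi$. A late conjunction gives the conjunction of the conjuncts for all answers. A stable conjunction gives the same with $\neg\langle\tau\rangle\mathsf T$ added. Opening gives the conjunction from (iv). Since $Q$ is closed, $\langle\varepsilon\rangle\chi$ also distinguishes $p$ from $Q$.

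For (i), finishing gives $\mathsf T$, a delay gives the formula from (ii), and an immediate conjunction collects the conjuncts from (iii). Statement (iii) again follows from (ii) and (1). ∎

### 4.2 No smaller game has these budgets

We use a binary counter on sets of states, of the kind Ryzhikov [14] uses for mortal words. Our counter has a slow and a fast mode, and only a branching conjunction can switch between them.

*Proof of Theorem 4.2.* Let $k=n-7$ and $K=2^k-1$. The processes are $p,\bar p,r,q,\gamma,\kappa,\top$ and the *bits* $b_0,\dots,b_{k-1}$. The visible actions are $c$, $\mathit{go}$, and $a_i,f_i$ for $0\le i<k$. For all $i$ and $j$ there are these transitions:

- $p\xrightarrow{a_i}\bar p\xrightarrow{c}p$, $\ p\xrightarrow{go}r$ and $r\xrightarrow{f_i}r$.
- $q\xrightarrow{\tau}\gamma$ and $q\xrightarrow{\tau}b_j$.
- Under both $a_i$ and $f_i$, the bit $b_j$ goes to $\top$ if $j<i$, to all of $b_0,\dots,b_{i-1}$ if $j=i$, and to itself if $j>i$.
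- $b_j$ has loops for $c$ and $\mathit{go}$, and $b_j\xrightarrow{a_i}\gamma$ and $b_j\xrightarrow{\tau}\kappa$.
- $\gamma$ has loops for $c$ and $a_i$, and $\gamma\xrightarrow{\tau}\kappa\xrightarrow{go}\top$.
- $\top$ has loops for all visible actions.

Give a set of bits the value $\sum 2^j$, summed over its members $b_j$. A letter $a_i$ or $f_i$ either reaches $\top$ or lowers the value by at most one. If $b_i$ is the lowest bit present, it lowers the value by exactly one and avoids $\top$. Inspection of the transitions also shows:

> (F) Every weak trace of $p$ or $\bar p$ is a weak trace of $\gamma$, of $q$ and of every bit.

We claim that, for $0\le v\le K$, the front contains
$$e^v=(2K-v+1,\ 1,\ 1,\ 0,\ 0,\ v+1,\ 0,\ 0).$$

*The energy $e^v$ separates.* Observe $K-v$ decrements of the form $a_ic$. The processes weakly reached from $q$ are then $\gamma$, $\kappa$, bits of value $v$, and $q$ itself if $v=K$. Continue with
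$$\langle\varepsilon\rangle\textstyle\bigwedge\{(\mathit{go})\varphi,\ \langle\varepsilon\rangle\langle a_0\rangle\mathsf T\},$$
where $\varphi$ is the weak trace formula of the $v$ remaining decrements, using the letters $f_i$. The second member is false at $\kappa$. The first is false at the bits, and at $\gamma$ and $q$, which have no $\mathit{go}$-step. The whole formula is true at $p$ and has price $e^v$.

*The energy $e^v$ is minimal.* Consider a distinguishing formula of price at most $(\infty,1,1,0,0,\infty,0,0)$. By (F) it is not a trace formula. So it observes a weak trace $w$ and continues with $\langle\varepsilon\rangle\bigwedge\Theta$. Here $\Theta$ consists of trace formulas and at most one member $(\alpha)\varphi$, with $\varphi$ a trace formula.

Let $U$ be the set weakly reached from $q$ by $w$. The conjunction is false on $U$ and true at $\top$, so $\top\notin U$. Hence $w$ does not contain $\mathit{go}$, it leads from $p$ to $p$ or $\bar p$, and $\gamma\in U$.

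By (F), the trace formulas in $\Theta$ hold at $\gamma$ and at all bits. So a member $(\alpha)\varphi$ exists and is false at $\gamma$ and at the bits in $U$. If $\alpha\ne\mathit{go}$, then $\gamma\xrightarrow{(\alpha)}\gamma$, and $\gamma$ satisfies $\varphi$ by (F), a contradiction. Thus $\alpha=\mathit{go}$, and $w$ has even length $2j$.

The bits in $U$ have value at least $K-j$. The formula $\varphi$ observes a word $w'$ over the letters $f_i$ and is false at all these bits. Therefore $|w'|\ge K-j$. The first and sixth components of the price add up to at least
$$(2j+1+|w'|)+(1+|w'|)\ge2K+2,$$
and the second and third components equal 1. No energy strictly below $e^v$ meets these conditions.

This gives $2^k$ elements of the front. The element $e^0$ has first component $2^{k+1}-1$. By Lemma 2.3, a game in which $e^0$ is a minimal winning budget has at least $2^{k+1}=2^{n-6}$ positions. ∎

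## 5 Solving the Game in Less Time or Less Space

**Theorem 5.1 (Checking a budget).** Given a system, processes $p,q$ and an energy $e$ with finite components in binary, $p\preceq_eq$ can be decided (a) in time $O^*(2^n)$ and (b) in polynomial space.

In particular, any list of polynomially many coordinates can be decided at once within either bound.

**Theorem 5.2 (Listing all budgets).** Every front has $O^*(2^n)$ elements. It can be listed in time $O^*(3^n)$, and also with polynomial working space.

### 5.1 Five dimensions stay small

Let $L=2n^2+2$.

**Lemma 5.3.** If $e\in\mathrm{Win}(g)$, then $e$ remains winning when each of $e_2,e_3,e_4,e_5,e_8$ is replaced by its minimum with $L$.

*Proof.* No minimum update reads these five components, so we only have to bound the number of their decrements on a branch. Cut each branch at its pairs into *segments*. If no pair repeats, a branch has at most $n^2+1$ segments. A segment decrements each of the dimensions 4, 5 and 8 at most once. It decrements dimension 2 once per open move, and dimension 3 once per open move and at most once more.

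If $e_3\le L$, take a tree from Lemma 2.3. Dimensions 2 and 3 are decremented at most $e_3$ times on each branch, and we are done.

If $e_3>L$, raise $e_3$ to $\infty$, and make $e_1$ finite by Lemma 2.3. We claim that every winning budget with $e_1<\infty$ and $e_3=\infty$ pays for a tree with at most one open move per segment. Cutting at repeated pairs preserves this property. It leaves at most $L$ decrements per branch in each of the five dimensions, which proves the lemma.

We prove the claim by induction on $e_1$. Take any tree paid for by $e$. On each branch that has an accounting move, consider the first one. It leads to some $[p,Q]$ with a winning budget $f$ satisfying $f_1<e_1$, $f_1\le f_6$ and $f_3=\infty$.

If $Q=\varnothing$, the attacker finishes. Otherwise, Theorem 4.1 gives a distinguishing formula of price at most $f$.

- If it is an immediate conjunction, she plays that move, and wins all resulting pairs by (iii).
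- If it is $\langle\varepsilon\rangle\chi$, she delays and plays the late conjunction. The answers leave $f$ unchanged. Since $\mu(f)=f$, the formula $\langle\varepsilon\rangle\chi$ is an affordable positive conjunct against every $q\in\operatorname{cl}Q$. She again wins all resulting pairs by (iii).

At these pairs, attach trees given by the induction hypothesis. In the part above them, every open move is followed by a pair or a leaf before another open move can occur. ∎

### 5.2 Checking one budget

Write an energy as $(d;s;x,y)$, where $d=e_1$, $s=(e_2,e_3,e_4,e_5,e_8)$, $x=e_6$ and $y=e_7$. By Lemma 5.3 we may assume $s\in\{0,\dots,L\}^5$. No move changes $x$ or $y$. Define
$$D_{x,y}(g,s)=\min\{d\in\mathbb N\mid(d;s;x,y)\in\mathrm{Win}(g)\},$$
with $\min\varnothing=\infty$. By Lemma 2.3, finite values are below $N$, and $(d;s;x,y)$ wins exactly if $D_{x,y}(g,s)$ is finite and at most $d$.

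*Proof of Theorem 5.1(a).* Consider a move from $g$ to $g'$ whose decrements take $s$ to a defined vector $s'$. If the subtree at $g'$ needs first component $d$, then before the move one needs

- $d+1$ for an observation or accounting move,
- $d$ if $d\le x$ and $\infty$ otherwise, for the update $\mu$,
- $d$ if $d\le y$ and $\infty$ otherwise, for the update $\nu$,
- $d$ for all other moves.

An attacker position has one rule for each such move. A defender position all of whose moves are possible at $s$ has one rule, which takes the maximum over its moves, or 0 if there are none. Then $D_{x,y}(g,s)$ is the least value derivable for $(g,s)$.

Every rule is monotone and returns at least the maximum of its arguments. For such rules, Knuth's generalization of Dijkstra's algorithm [11] computes all least values. Its number of evaluations and priority-queue operations is linear in the total size of the rules. Here that size is $O((L+1)^5(n^2+m)2^n)$. ∎

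*Proof of Theorem 5.1(b).* Pairs are entered only from defender positions, and every defender position has at most one successor that is not a pair.

A nondeterministic procedure stores a position and an energy. At an attacker position it guesses a move. At a defender position it calls itself on each pair successor in turn. It then continues, *without* a new call, at the remaining successor, or returns successfully if there is none. It fails if an update is undefined, if the attacker is stuck, or if more than $n^2$ calls are nested.

An accepting run traverses a strategy tree that is paid for. Conversely, a tree from Lemma 2.3 has at most $n^2$ pairs per branch and so yields an accepting run. The stack holds at most $n^2+1$ frames of polynomial size. Savitch's theorem [15] removes the nondeterminism. ∎

### 5.3 Listing the front

The first component never increases along a branch. Therefore:

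> (★) If $d\le x$, replacing $x$ by $\infty$ does not affect whether $(d;s;x,y)$ wins. The same holds for $y$ if $d\le y$.

Let $H$ be the set of all positions $[p,\{q\}]$ and $[p,\operatorname{cl}\{q\}]^\varepsilon$. Let $Y_x$ consist of 0 and all finite values $D_{x,\infty}(h,s)$ with $h\in H$. This set has polynomial size.

**Lemma 5.4.** If $y'$ is the largest element of $Y_x$ with $y'\le y$, then $D_{x,y}=D_{x,y'}$.

*Proof.* Let $(d;s;x,y)$ pay for a tree, with $d$ finite. Above the first negative conjunct move of a branch, $y$ plays no role. That move leads to some $h\in H$ with energy $(d';s';x,y)$, where $d'\le y$. So $d^*=D_{x,\infty}(h,s')\le d'$, and hence $d^*\le y'$.

With $y'$ in place of $y$, the move leaves first component $\min(d',y')\ge d^*$. By (★), $(d^*;s';x,y')$ wins at $h$. This shows $D_{x,y'}\le D_{x,y}$. The other inequality is monotonicity. ∎

*Proof of Theorem 5.2.* An element $(d;s;x,y)$ of a front has $s\in\{0,\dots,L\}^5$, $x<N$ and $y\in Y_x$, and these determine $d$. So there are $O^*(2^n)$ candidates. For polynomial space, enumerate $\{0,\dots,N-1\}^8$ and test minimality with Theorem 5.1(b).

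For the time bound, we show that after $O^*(3^n)$ preprocessing, all values $D_{x,y}(h,s)$ with $h\in H$ can be computed in polynomial time for any given $x,y$. This suffices to generate the candidates and to test each for minimality.

A tree from $h$ begins with a path of delay, procrastination and observation moves. Let $\delta_h(p,S)$ be the least number of observations on such a path to some $[p,Q]^\varepsilon$ with $Q\subseteq S$. Define $\delta'_h(p,S)$ likewise for positions $[p,Q]$. Shortest paths, followed by minimization over subsets one element at a time, give these tables in time $O^*(2^n)$.

We compute the values in order of increasing $e_3+e_4$. Reaching the empty set gives the value $\delta_h(p,\varnothing)$. Otherwise the path ends in a conjunction at some process $p$, which leaves a vector $s'$ with smaller $e_3+e_4$. The values $D_{x,y}([p,q]^\wedge,s')$ then follow from values on $H$ that are already known.

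Let $t$ range over 0 and the finite ones among these values, and put $S=\{q\mid D_{x,y}([p,q]^\wedge,s')\le t\}$. Then $D_{x,y}(h,s)$ is the minimum of the values $\delta_h(p,\varnothing)$ and of the following terms, over all $p$, $t$ and affordable kinds of conjunction:

- standard: $\delta_h(p,S)+t$;
- immediate: $\delta'_h(p,S)+t$;
- stable, if $p$ is stable: $\delta_h(p,S\cup\{q\mid q\text{ unstable}\})+t$;
- branching: $\min\{\delta_h(p,S\cup R)+\max(t,b(R))\mid R\subseteq\mathcal P\setminus S,\ b(R)\le x\}$, where

$$b(R)=1+\min_{p\xrightarrow{(\alpha)}p'}D_{\infty,y}([p',\operatorname{post}_{(\alpha)}R],s').$$

In the last term, the attacker peels off the processes in $S$ and closes against the rest. By (★), closing against $R$ with first component $d$ succeeds exactly if $b(R)\le\min(d,x)$. By Theorem 4.1, $b$ is monotone in $R$.

By Lemma 5.4, $b$ depends on $y$ only through an element of $Y_\infty$. So there are polynomially many functions $b$, each tabulated in time $O^*(2^n)$. For each $h$, $b$ and $S$, sort the sets $R\subseteq\mathcal P\setminus S$ by $b(R)$. Build range-minimum trees for $\delta_h(p,S\cup R)$ and for $\delta_h(p,S\cup R)+b(R)$. This takes time $O^*(\sum_S2^{n-|S|})=O^*(3^n)$. The branching term is now given by two range queries, for $b(R)\le\min(t,x)$ and for $t<b(R)\le x$. ∎

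## 6 Classifying All Coordinates

The Strong Exponential Time Hypothesis (SETH) [9] says that for every $\delta>0$ there is a $k$ such that $k$-SAT on $V$ variables cannot be solved in time $O^*(2^{(1-\delta)V})$.

**Theorem 6.1 (Dichotomy).** Fix $e\in(\mathbb N\cup\{\infty\})^8$.

1. If $e_1<\infty$ or $e_3=e_6=\infty$, then $\preceq_e$ and $\sim_e$ are decidable in polynomial time.
2. Otherwise both are PSPACE-complete and decidable in time $O^*(2^n)$. Under SETH, neither is decidable in time $O^*(2^{(1-\delta)n})$ for any $\delta>0$.

Of the 21 notions named in [4], part 1 covers ten. These are branching and delay bisimilarity with their stability-respecting variants, $\eta$- and weak bisimilarity, and plain, ready, 2-nested and $\eta$-simulation. The other eleven fall under part 2, including stable bisimilarity and stable ready simulation.

The upper bounds in part 2 are Theorem 5.1. The rest follows from Lemmas 6.2–6.4 and the PSPACE-hardness of universality for nondeterministic finite automata (NFAs) [13].

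### 6.1 The polynomial coordinates

**Lemma 6.2.** Part 1 of Theorem 6.1 holds.

*Proof.* The energies $f$ that arise from the fixed $e$ by updates form a finite set independent of the system. We compute a table $T$ of triples $(p,q,f)$ such that some $\langle\varepsilon\rangle\chi$ of price at most $f$ distinguishes $p$ from $\{q\}$. Relative to $T$, define three predicates.

- $C(p,q,f)$ holds if $(p,q,\mu(f))\in T$ or $(q,p,\nu(f))\in T$.
- $A(p,Q,f)$ holds if $B(p,\operatorname{cl}Q,f)$ holds, or if $C(p,q,f-\mathbf 1_3-\mathbf 1_5)$ holds for all $q\in Q$.
- $B(p,Q,f)$ holds if, for some $p_1$ with $p\twoheadrightarrow p_1$, one of the following is true:
  - (a) $A(p',\operatorname{post}_aQ,f-\mathbf 1_1)$ for some step $p_1\xrightarrow{a}p'$.
  - (b) $C(p_1,q,f-\mathbf 1_3)$ for all $q\in Q$.
  - (c) $p_1$ is stable, $f_4\ge1$, and $C(p_1,q,f-\mathbf 1_4)$ for all stable $q\in Q$.
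  - (d) $A(p',\operatorname{post}_{(\alpha)}R,\mu(f')-\mathbf 1_1)$ for some step $p_1\xrightarrow{(\alpha)}p'$, where $f'=f-\mathbf 1_2-\mathbf 1_3$ and $R=\{q\in Q\mid\text{not }C(p_1,q,f')\}$.

If $e_1<\infty$, the recursion has bounded depth and polynomial branching. If $e_3=e_6=\infty$, we remove the recursion: in the definition of $A$, replace $B(p,\operatorname{cl}Q,f)$ by "$(p,q,f)\in T$ for all $q\in Q$". In both cases the predicates can be evaluated in polynomial time.

Start with $T=\varnothing$, and add $(p,q,f)$ whenever $B(p,\operatorname{cl}\{q\},f)$ holds, until nothing changes. We claim that $A(p,Q,f)$ then holds exactly if $f$ separates $p$ from $Q$.

For soundness, each clause builds a distinguishing formula within the budget, as in the proof of Theorem 4.1. The replaced clause combines formulas $\langle\varepsilon\rangle\chi_q$ into $\langle\varepsilon\rangle\bigwedge\{\langle\varepsilon\rangle\chi_q\mid q\in Q\}$. This is false at each $q\in Q$, since $\langle\varepsilon\rangle\chi_q$ is false on $\operatorname{cl}\{q\}$. The conjunction costs only in dimensions 3 and 6, which are infinite.

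For completeness, use structural induction with the final table. An affordable distinguishing $\varphi$, $\langle\varepsilon\rangle\chi$ or $\psi$ makes $A$, $B$ (for closed $Q$) or $C$ true, respectively, by the clause matching its shape. Two cases need comment.

- In (d), the induction hypothesis shows that every process in $R$ satisfies all ordinary conjuncts. It therefore falsifies $(\alpha)\varphi$.
- For the replaced clause, a formula $\langle\varepsilon\rangle\chi$ that distinguishes $p$ from $Q$ does so from each $\operatorname{cl}\{q\}$ with $q\in Q$. So all triples $(p,q,f)$ are in $T$. ∎

### 6.2 The hard coordinates

**Lemma 6.3.** Let $e_1=\infty$, and let $e_3$ or $e_6$ be finite. From an NFA $\mathcal A$ with $n$ states one can compute in polynomial time a system with $n+O(1)$ processes and two processes $p,q$ in it, such that

- $p\sim_eq$ if $\mathcal A$ is universal, and
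- $p\not\preceq_eq$ otherwise.

*Proof.* Let $\mathcal A$ have alphabet $\Gamma$ and initial state $s_0$. Add an accepting state $u$ with loops for all letters of $\Gamma$. Let $M$ be the resulting set of states, with its transitions, and let $\#$ be a new action.

**Case 1: $e_6=k<\infty$.** Add a process $\bot$ and a chain $c_{k+1}\xrightarrow{\#}c_k\xrightarrow{\#}\cdots\xrightarrow{\#}c_0$, and these transitions:

- $s\xrightarrow{a}\bot$ and $s\xrightarrow{\#}c_k$, for all $s\in M\cup\{\bot\}$ and $a\in\Gamma$;
- $s\xrightarrow{\tau}\bot$, for all $s\in M$;
- $s\xrightarrow{\#}c_{k+1}$, for all accepting $s\in M$.

Take $p=u$ and $q=s_0$. If $\mathcal A$ rejects $w$, then $w\#^{k+2}$ is a weak trace of $p$ but not of $q$. Suppose from now on that $\mathcal A$ is universal.

*Step 1.* The processes $c_i$ and $c_j$ agree on all formulas of modal depth at most $\min(i,j)$, by structural induction.

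*Step 2.* All processes in $M\cup\{\bot\}$ agree on all $\varphi$, $\psi$, $(\alpha)\varphi$ and $\chi$ of modal depth at most $k$, except for stable conjunctions, which are false on $M$.

This is another structural induction. Under a letter of $\Gamma$ or under $(\tau)$, each of these processes has a nonempty set of successors within $M\cup\{\bot\}$. Under $\#$, the set of successors is $\{c_k\}$ or $\{c_k,c_{k+1}\}$, and Step 1 applies. Finally, $\langle\varepsilon\rangle\chi$ holds at any of these processes exactly if $\chi$ holds at $\bot$.

*Step 3.* Consider a conjunction whose price is at most $k$ in dimension 6. If it holds at $s\in M$, it holds at $\bot$.

Indeed, it is not a stable conjunction. Its positive members, including any $(\alpha)\varphi$, have depth at most $k$ and transfer by Step 2. Its negative members transfer because $s\xrightarrow{\tau}\bot$.

*Step 4.* We show by structural induction that $u$ and $s_0$ agree on every $\varphi$ whose price is at most $k$ in dimension 6. For an immediate conjunction, apply the induction hypothesis to its members.

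Any other $\varphi$ observes a weak trace $w$ and ends in a conjunction, which is preceded by $\langle\varepsilon\rangle$ if $w$ is empty. Let $\varphi$ hold at one of $u,s_0$, with the final conjunction true at $s'$. Let $t$ be the other of the two processes.

- If $w\in\Gamma^*$, then $s'\in M\cup\{\bot\}$, so the conjunction holds at $\bot$ by Step 3. The process $t$ reaches $\bot$ by the visible steps $w$, or by a $\tau$-step if $w$ is empty.
- Otherwise $w=v\#^i$ with $v\in\Gamma^*$ and $i\geq 1$, and $s'$ lies on the chain. Since $v$ is accepted from $t$, the word $v\#$ leads from $t$ to both $c_k$ and $c_{k+1}$. So $w$ leads from $t$ to $s'$.

In both cases $\varphi$ holds at $t$. Hence $p\sim_eq$.

**Case 2: $e_6=\infty$ and $e_3=k<\infty$.** Give each accepting state of $M$ a $\#$-step to a new process without visible steps. Put $p_0=u$ and $q_0=s_0$.

For each $i<k$, add four processes $z_{st}$ with $s,t\in\{p_i,q_i\}$, and two processes $p_{i+1},q_{i+1}$. With new actions $l,r,o$, let
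$$z_{st}\xrightarrow{l}s,\qquad z_{st}\xrightarrow{r}t,\qquad p_{i+1}\xrightarrow{o}z_{p_ip_i},\,z_{q_iq_i},\qquad q_{i+1}\xrightarrow{o}z_{p_iq_i},\,z_{q_ip_i}.$$
Finally, give every process a $\tau$-loop, and take $p=p_k$ and $q=q_k$.

If $\mathcal A$ rejects $w$, the weak trace formula $\varphi_0$ of $w\#$ distinguishes $p_0$ from $q_0$. Then
$$\varphi_{i+1}=\langle\varepsilon\rangle\langle o\rangle\langle\varepsilon\rangle\textstyle\bigwedge\{\langle\varepsilon\rangle\langle l\rangle\varphi_i,\ \langle\varepsilon\rangle\langle r\rangle\varphi_i\}$$
distinguishes $p_{i+1}$ from $q_{i+1}$. The price of $\varphi_k$ is at most $(\infty,0,k,0,0,\infty,0,0)\le e$.

Now let $\mathcal A$ be universal. In this system, $\langle\varepsilon\rangle$ and $(\tau)$ have no effect, and stable conjunctions are false. Let $F_0$ consist of the formulas $\langle w\rangle\theta$, where $w$ is a word of visible actions and $\theta$ is a truth constant. Let $F_{i+1}$ consist of those where $\theta$ is a Boolean combination of formulas from $F_i$.

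Every nonempty conjunction that is not stable costs one unit in dimension 3. So a formula whose price is at most $i$ in that dimension is equivalent here to one in $F_i$. Write $\equiv_i$ for agreement on $F_i$. It remains to show $p_i\equiv_iq_i$ for all $i\le k$. For $i=0$ this is equality of traces.

Assume $p_i\equiv_iq_i$. By induction on $j\le i$, the four processes $z_{st}$ agree on each $\langle w\rangle\theta\in F_j$. For nonempty $w$ this follows from $p_i\equiv_iq_i$. For empty $w$, the formula is a constant or a Boolean combination from $F_{j-1}$. The same argument, one step higher, gives $p_{i+1}\equiv_iq_{i+1}$.

Now take $\langle w\rangle\theta\in F_{i+1}$. If $|w|\le1$, the two facts just proved show that $p_{i+1}$ and $q_{i+1}$ agree on it. If $|w|\ge2$, they reach the same set after two steps, namely $\{p_i,q_i\}$ or $\varnothing$. Hence $p_{i+1}\equiv_{i+1}q_{i+1}$. ∎

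**Lemma 6.4.** Under SETH, universality of $n$-state NFAs is not decidable in time $O^*(2^{(1-\delta)n})$ for any $\delta>0$. The alphabet is part of the input.

*Proof.* Take a $k$-CNF with $V$ variables and $J\le V^{O(k)}$ clauses. Split the variables into $I=\lceil V/b\rceil$ blocks of at most $b=\lceil\log_2V\rceil$ variables. We use one register for the assignment of each block, and a counter with values $1,\dots,I+J+1$.

A register or counter with at most $2^j$ values gets $\rho=j+O(\log j)$ states of its own. Its values are encoded by distinct subsets of size $\lfloor\rho/2\rfloor$, which is possible because $\binom{\rho}{\lfloor\rho/2\rfloor}\ge2^\rho/(\rho+1)$. No code contains another. Add a state $\top$ with loops for all letters. This makes $V+o(V)$ states.

A letter $(c,i,v,v')$ is the instruction "if the counter is $c$ and register $i$ holds $v$, write $v'$ and increment the counter". For $c\le I$, we include the letters with $i=c$ and arbitrary $v,v'$. For $c=I+j$ with $1\le j\le J$, we include those where $v'=v$ and the partial assignment $v$ satisfies clause $j$. There are polynomially many letters.

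Within the counter and within register $i$, the letter sends each state of the expected code to all states of the new code, and every other state to $\top$. All remaining states loop. So an enabled instruction maps the code of a configuration to the code of its successor, while a disabled instruction reaches $\top$.

The initial states encode counter value 1 with all registers zero. One extra state reduces them to a single initial state in the usual way. The accepting states are $\top$ and the counter states outside the code of $I+J+1$.

A word is rejected exactly if all its instructions are enabled and it ends with counter value $I+J+1$. Such a word exists exactly if the formula is satisfiable. An algorithm as in the statement would therefore solve $k$-SAT in time $O^*(2^{(1-\delta/2)V})$ for every $k$. ∎

## 7 Related Work and Conclusion

The *logic, prices and correctness statement* are due to Bisping and Jansen [4], who build on Bisping's game for the strong spectrum [2]. Their theorem also covers infinite systems, whereas peeling needs finite sets. In [2], the branching degree of the strong game is reduced while the named notions are retained. We recall a similar simplification of branching conjunctions in Bisping's dissertation [3]. The peeling game retains every budget, and Theorem 4.2 limits any further saving to a polynomial factor.

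*General algorithms for energy games* are given by Brihaye and Goeminne [6] and by Lemke and Bisping [12]. They work on an explicit game graph, which here is exponential. Removing cycles from strategies, as in Lemma 2.3, is a standard argument in that setting. Our polynomial space bound also needs the fact that all but one defender move lead into a set of only $n^2$ positions.

The *complexity of individual notions* has a long history, and we do not claim these points of the classification as new. Kanellakis and Smolka [10] show that weak bisimilarity is polynomial, while failure equivalence and the finite levels of Milner's observational equivalence are PSPACE-complete. Case 2 of Lemma 6.3 is a variant of their level-raising idea. Groote and Vaandrager [8] give a polynomial algorithm for branching bisimilarity. Bisping and Montanari [5] prove contrasimilarity PSPACE-complete. The silent sink in Case 1 follows their reduction, extended to withstand positive conjuncts of bounded depth and all four kinds of conjunction. Theorem 6.1 adds the exact boundary over all coordinates.

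For *NFA universality*, Balun, Masopust and Osička [1] exclude time $O^*(2^{n/(2+\delta)})$ under SETH. Lemma 6.4 reaches base 2 by encoding blocks of variables as incomparable sets. Both this bound and Theorem 4.2 use alphabets that grow with $n$.

For finite systems, the size of the game and the size of the front are now determined up to polynomial factors. The time needed for any concrete spectrum containing a hard coordinate is determined under SETH. We have not settled whether the complete front, with unbounded entries, can be listed in time $O^*(2^n)$. The only step of our algorithm that exceeds this bound is the table for branching conjunctions in Section 5.3.
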